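\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\intr}{int}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\clC}{\overline \C}
\newcommand{\clD}{\overline \D}
\newcommand{\B}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
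\newcommand{\hJ}{\widehat J}
\newcommand{\uP}{\overline P}
\newcommand{\lP}{\underline P}

\begin{document}

\title{Bowen's formula without assumptions on singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10, 37F35. Secondary 30D05, 28A80.}

\begin{abstract}
We prove Bowen's formula for every transcendental entire or meromorphic function $f$. The exponential growth rate of the weighted number of preimages of a point $z$ in a small disc meeting the Julia set attains its minimum over non-exceptional $z$ on a dense subset of the Julia set. This minimum equals the hyperbolic pressure, and it becomes non-positive exactly at the Hausdorff dimension of the radial Julia set. Under a mild condition on the Picard exceptional values, one can count all preimages in the spherical metric. This extends the theorems of Bara\'nski, Karpi\'nska and Zdunik on the class $\SSS$ and a part of the class $\B$. Examples show that in general one can neither count all preimages nor start from a typical point.
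\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic result of thermodynamic formalism, going back to R.~Bowen \cite{Bo}, computes the Hausdorff dimension of an expanding conformal system from its pressure. By a conformal repeller of a meromorphic map $f$ we mean a non-empty compact set $X \subset \C$ such that $f(X) \subset X$ and $|(f^k)'| > 1$ on $X$ for some $k$. If $X$ is transitive and isolated (see Section~\ref{sec:notat}), then $\dim_H X$ is the zero of the function
\[
P(f|_X, t) = \lim_{n\to\infty} \frac1n \ln \sum_{w \in f^{-n}(x) \cap X} |(f^n)'(w)|^{-t}, \qquad x \in X.
\]
F.~Przytycki, J.~Rivera-Letelier and S.~Smirnov \cite{P2, PRS} removed the assumption of expansion for rational maps. They showed that the sum over the full tree of preimages of a typical point grows at the rate $P_{hyp}(t) = \sup_X P(f|_X,t)$.

The transcendental theory began with hyperbolic maps from periodic families, studied by K.~Bara\'nski \cite{Ba} and by M.~Urba\'nski and A.~Zdunik \cite{UZ}. The latter work showed that the pressure detects the dimension of the radial Julia set $J_r(f)$, which can be smaller than that of the Julia set $J(f)$. V.~Mayer and M.~Urba\'nski \cite{MU1, MU2} treated large classes of expanding maps, under conditions on the growth of the derivative or on the geometry of the tracts. L.~Rempe \cite{R} proved for all meromorphic maps that $\dim_H J_r(f)$ equals the hyperbolic dimension $\dim_{hyp} J(f)$, i.e.~the supremum of the dimensions of conformal repellers.

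The work closest to ours is that of K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik \cite{BKZ1}. Denote by ${}^*$ the derivative in the spherical metric and put
\[
S_n^A(t,z) = \sum_{w \in f^{-n}(z) \cap A} |(f^n)^*(w)|^{-t}, \qquad S_n(t,z) = S_n^{\C}(t,z).
\]
They proved that the \emph{spherical pressure} $P(t,z) = \lim_{n\to\infty} \frac1n \ln S_n(t,z)$ exists and equals $P_{hyp}(t)$, and deduced Bowen's formula, in two situations. In the first, $f$ has finitely many singular values (class $\SSS$) and $z$ lies outside a set of Hausdorff dimension zero. In the second, the singular values form a bounded set (class $\B$), all singularities over exceptional values in $J(f)$ are logarithmic, and $z$ is a point of $J(f)$ outside the closure of the post-singular set $\PP(f)$. In particular, such a point has to exist. The survey \cite[Section~4]{MU3} presents this as the most general result for non-hyperbolic maps, and notes that the existence of the pressure is not known in full generality.

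In this paper we treat all transcendental meromorphic maps, entire maps included. Let $E \subset \clC$ be the set of exceptional values of $f$, i.e.~of the (at most two) points with finite backward orbit. A \emph{test set} is a bounded open set $U \subset \C$ which meets $J(f)$ and satisfies $\overline U \cap E = \emptyset$. For $z \notin E$ define the lower and upper \emph{local pressures}
\[
\lP_{loc}(t,z) = \liminf_{n\to\infty} \frac1n \ln S_n^U(t,z), \qquad \uP_{loc}(t,z) = \limsup_{n\to\infty} \frac1n \ln S_n^U(t,z).
\]
They depend neither on $U$ (Corollary~\ref{cor:indep}) nor on the conformal metric used. If they coincide, we write $P_{loc}(t,z)$. We let $P_{hyp}(t)$ be the supremum of $P(f|_X,t)$ over the transitive isolated conformal repellers disjoint from $E$. The last condition discards only repelling cycles contained in $E$ (see Remark~\ref{rem:cycles}).

\begin{thmA}
Let $f$ be an arbitrary transcendental entire or meromorphic map and let $t > 0$. Then $\lP_{loc}(t,z) \geq P_{hyp}(t)$ for every $z \in \C \setminus E$, and $P_{loc}(t,z)$ exists and equals $P_{hyp}(t)$ for all $z$ in a dense subset of $J(f)$. Hence,
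\[
P(t) := \min_{z \in \C \setminus E} \uP_{loc}(t,z) = P_{hyp}(t) \in (-\infty, +\infty].
\]
The function $P$ is non-increasing and convex, $P(2) \leq 0$, and Bowen's formula holds:
\[
\dim_H J_r(f) = \dim_{hyp} J(f) = \delta(f), \qquad \text{where } \delta(f) = \inf\{t > 0: P(t) \leq 0\}.
\]
Moreover, $\delta(f) = \inf\{t > 0: \uP_{loc}(t,z) \leq 0\}$ for all $z$ in a dense subset of $J(f)$, and $J_r(f)$ has $\sigma$-finite $\delta(f)$-dimensional Hausdorff measure.
\end{thmA}

The next theorem exhibits points at which the minimum is attained for all $t$ at once. Here $\PP_n(f)$ is the union of the set of finite singular values and its first $n-1$ images.

\begin{thmB}
Let $f$ be a transcendental entire or meromorphic map. Then $P_{loc}(t,z) = P(t)$ for all $t > 0$ and
\begin{itemize}
\item[(a)] every $z \in J(f) \setminus \overline{\PP(f)}$;
\item[(b)] every $z \in \C$ outside a set of Hausdorff dimension zero, provided that for each $R > 0$ there is $\alpha < 2$ with $\#\{z \in \PP_n(f): |z| < R\} = O(n^\alpha)$.
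\end{itemize}
\end{thmB}

We now return to the spherical pressure. Call $a \in E$ \emph{accessible} if every $z \neq a$ close to $a$ has a preimage $w(z)$ such that $w(z) \to \infty$ and $|f^*(w(z))| \to 0$ as $z \to a$, where for $a = \infty$ we also require $|w(z)| \leq |z|/2$. A single logarithmic singularity over $a$ is enough for this (Lemma~\ref{lem:log}). Call $a \in E$ \emph{harmless} if it is accessible, or if it is a finite point which is neither critical nor periodic.

\begin{thmC}
Let $f$ be a transcendental entire or meromorphic map whose exceptional values in $J(f) \cup \{\infty\}$ are harmless. Then
\[
\limsup_{n\to\infty} \frac1n \ln S_n(t,z) = \uP_{loc}(t,z)
\]
for every $t > 0$ and every $z \in J(f)$ outside the forward orbit of $E$. Theorems~A and~B{\rm(a)} hold with the spherical pressure in place of the local one. If all exceptional values are harmless, then so does Theorem~B{\rm(b)}.
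\end{thmC}

The maps considered in \cite{BKZ1} satisfy these assumptions, so we recover the equality of pressures and Bowen's formula proved there. The spherical formula now also holds for the following maps:
\begin{itemize}
\item maps in $\B$ whose finite exceptional values in $J(f)$ are harmless, even if $\PP(f)$ is dense in the plane;
\item all meromorphic maps with at least two poles and no exceptional value in $J(f)$, with an arbitrary set of singular values;
\item maps such as $z + 1 + e^{-z}$ and $z + \lambda \sin z$, $\lambda \neq 0$, for which any starting point outside a set of dimension zero can be used (Example~\ref{ex:periodic}).
\end{itemize}

Theorem~A differs from the result for the class $\SSS$ in two ways: the sums are localised, and one takes a minimum over $z$ rather than a typical value. Both changes are necessary.

\begin{thmD}
Let $\tau \in (1,2)$.
\begin{itemize}
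\item[(a)] There is a transcendental entire map $f$ with $J(f) = \C$ and $\dim_H J_r(f) \leq \tau$, such that for all $t \in (0,2)$ we have $P(t,z) = +\infty$ for every $z \in \C$, and $\uP_{loc}(t,z) = +\infty$ for every $z$ in a dense $G_\delta$ set of full Lebesgue measure.
\item[(b)] There is a hyperbolic meromorphic map $f \in \B$ with $\dim_H J_r(f) \leq \tau$, such that $P(t,z) = P_{loc}(t,z) = +\infty$ for all $t \in (0,2)$ and $|z| < 1/2$.
\end{itemize}
\end{thmD}

In particular, the spherical version of Bowen's formula is false for general entire maps, whatever the starting point. We do not know whether the assumption of Theorem~C can be omitted within the class $\B$.

The main difficulty is that a general $f$ may have no disc on which all branches of $f^{-1}$ exist. We therefore first count only backward orbits staying in a bounded region, where finitely many critical points matter, and then enlarge the region. The estimates at a fixed starting point do not survive this limit, but an inequality for measures does. It yields a measure for which almost every starting point realises the minimum.

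Several ideas are borrowed. The closing argument in Proposition~\ref{prop:trunc} follows \cite{PRS, BKZ1}, the shrinking discs come from \cite{P1}, and chains of discs were used to compare starting points in \cite{P2}. The measure is a truncated version of the Patterson--Sullivan construction (see \cite{Su, DU}), analogous to the subinvariant vectors of infinite matrices in \cite{VJ}. Conformal measures were used to bound the pressure of the maps from \cite{BKZ1} in \cite{BKZ2}. Sums restricted to compact sets appear as a tool in \cite{BKZ1, BKZ2}, and a related hidden tree pressure for rational maps is studied in \cite{GPRR}. The proof of Theorem~D(a) uses polynomials $Q + p^N$ with large $N$. For $p(z) = z$ their Julia sets were studied in \cite{BS, BK}, and powers of lemniscate polynomials were used to shape Julia sets in \cite{LY}.

Sections~\ref{sec:notat} and~\ref{sec:lem} contain notation and preliminary lemmas. The measure is constructed in Section~\ref{sec:measure}. Theorems A, B, C and D are proved in Sections~\ref{sec:bowen}, \ref{sec:start}, \ref{sec:sph} and~\ref{sec:examples}, respectively.

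\section{Notation}\label{sec:notat}

Throughout Sections~\ref{sec:notat}--\ref{sec:sph}, $f: \C \to \clC$ is a transcendental meromorphic map. We write $J = J(f) \subset \C$, $\hJ = J \cup \{\infty\}$ and $\Omega = \clC \setminus E$. Images under $f^n$ are always taken over the points where $f^n$ is defined. The set $J$ is perfect and unbounded, repelling periodic points are dense in it, and $f^{-1}(\hJ) = J$ (see \cite{Be}). Clearly, $f^{-1}(E) \subset E$.

Let $\Sing(f)$ be the set of finite critical and asymptotic values, and let
\[
\PP_n(f) = \bigcup_{k=0}^{n-1} f^k(\Sing(f)), \qquad \PP(f) = \bigcup_{n \geq 1} \PP_n(f).
\]
By Iversen's Theorem, exceptional values are asymptotic values, so $E \cap \C \subset \Sing(f)$. A branch of $f^{-n}$ is a holomorphic map $g$ into $\C$ with $f^n \circ g = \mathrm{id}$. If a disc $D \subset \C$ avoids $\PP_n(f)$, then every component of $f^{-n}(D)$ is the image of $D$ under such a branch.

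Euclidean and spherical discs are denoted by $\D(z,r)$ and $\DD(z,r)$, and $\D(r) = \D(0,r)$. The function $|f^*(z)| = (1+|z|^2)|f'(z)|/(1+|f(z)|^2)$ extends continuously to the poles, and its zeros are the critical points. We use the conventions $0^{-t} = +\infty$ and $0 \cdot \infty = 0$. The radial Julia set $J_r(f)$ consists of the points $z \in J$ for which there is $r > 0$ such that, for infinitely many $n$, a branch of $f^{-n}$ on $\DD(f^n(z), r)$ sends $f^n(z)$ to $z$.

For fixed $t > 0$ and a function $\varphi: \Omega \to [0,+\infty]$, put
\[
\LL\varphi(z) = \sum_{w \in f^{-1}(z) \cap \Omega} \varphi(w)\,|f^*(w)|^{-t}, \qquad \LL_R \varphi = \LL(\one_{\D(R)}\,\varphi).
\]
Since $f(\Omega \cap \C) \subset \Omega$, we have $\LL^n \one_A(z) = S_n^A(t,z)$ for $A \subset \Omega$. The operator $\LL$ preserves Borel measurability.

A conformal repeller $X$ is \emph{transitive} if every non-empty relatively open subset of $X$ has a dense forward orbit in $X$. It is \emph{isolated} if it has a neighbourhood which contains no forward orbit other than those in $X$. We use the following known facts (see \cite{PU} for the first two).

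\begin{itemize}
\item[(R1)] For every conformal repeller $X$ there are $r_X > 0$, $C_X > 1$ and $0 < \theta_1 < \theta_2 < 1$ such that, for $x \in X$ and $n \geq 0$, the branch $h$ of $f^{-n}$ sending $f^n(x)$ to $x$ is defined on $\D(f^n(x), 4r_X)$, has distortion at most $C_X$ there, and satisfies $\theta_1^n/C_X \leq |h'| \leq C_X\theta_2^n$. In particular, $X \subset J_r(f)$. The radius $r_X$ can be decreased at will.
\item[(R2)] If $X$ is transitive and isolated, then $P(f|_X,t) = \lim_n \frac1n \ln S_n^X(t,x)$ for every $x \in X$. This function of $t$ is finite, convex, strictly decreasing and vanishes at $\dim_H X$. The backward orbit in $X$ of any point of $X$ is dense in $X$. Hence, $X$ is either disjoint from $E$ or a cycle contained in $E$.
\item[(R3)] There is a transitive isolated conformal repeller $X_0$ with $\dim_H X_0 > 0$ (G.~Stallard \cite{St}; see \cite[Proposition~5.6]{BKZ1}). By (R2), $X_0 \cap E = \emptyset$.
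\end{itemize}

\section{Inverse branches and repellers}\label{sec:lem}

We start with a quantitative form of the standard blow-up property.

\begin{lem}\label{lem:cover}
Let $U \subset \Omega \cap \C$ be an open set meeting $J$ and let $K \subset \Omega$ be compact. For every sufficiently large $k$ we have $f^k(U) \supset K$, and there are $c, R > 0$ such that $\LL_R^k \one_U \geq c$ on $K$.
\end{lem}

\begin{proof}
Let $V \subset U$ be a small disc around a repelling periodic point of period $q$, with $f^q(V) \supset V$. The open sets $f^{qj}(V)$ increase with $j$, and by the theorems of Montel and Picard their union $O$ omits at most two points. If $z \in \Omega$, then $f^{-qj}(z)$ is infinite for large $j$, so it meets $O$, and hence $z \in O$. Thus $K \subset f^{qj}(V)$ for large $j$. Applying this at each point of the cycle, we get $K \subset f^k(U)$ for all large $k$.

The map $f^k$ is open on its (open) domain, so $K \subset f^k(K')$ for a compact subset $K'$ of $U$ on which $f^k$ is defined. The sets $K', \ldots, f^{k-1}(K')$ are bounded and $|(f^k)^*|$ is bounded on $K'$, which gives the last claim.
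\end{proof}

\begin{cor}\label{cor:indep}
If $U$ is a test set and $K \subset \Omega$ is compact, then for every large $k$ there is $C$ such that $S_n^K(t,z) \leq C S_{n+k}^U(t,z)$ for all $z \in \Omega$ and $n \geq 0$. In particular, the local pressures do not depend on the test set.
\end{cor}

\begin{proof}
Apply $\LL^n$ to the inequality $\one_K \leq c^{-1}\LL^k \one_U$.
\end{proof}

\begin{lem}\label{lem:small}
For all $R, \varepsilon > 0$ and $\eta \in (0,1)$ there is $\rho > 0$ with the following property. If $z \in J$, $0 < r \leq \rho$, $n \geq 0$ and $g$ is a branch of $f^{-n}$ on $\D(z,r)$ with $|g(z)| \leq R$, then $g(\D(z,(1-\eta)r)) \subset \D(g(z), \varepsilon)$.
\end{lem}

\begin{proof}
Let $\varepsilon' = \varepsilon\eta^2/4$. Cover $J \cap \clD(R)$ by finitely many discs $V_i$ of radius $\varepsilon'/2$ centred in $J$. The sets $f^n(V_i)$ are non-empty and open, and by Lemma~\ref{lem:cover} they contain a fixed disc for all large $n$. So there is $\rho > 0$ such that none of them lies in a disc of radius $\rho$. For $g$ as in the statement, $g(\D(z,r))$ therefore contains no $V_i$, and so does not contain $\D(g(z), \varepsilon')$. The Koebe One-Quarter Theorem gives $r|g'(z)| < \varepsilon\eta^2$, and the Koebe growth estimate gives the assertion.
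\end{proof}

The next lemma is a standard fact on zero-dimensional hyperbolic sets. We recall how the repeller is made isolated.

\begin{lem}\label{lem:ifs}
Let $D \subset \C \setminus E$ be a disc and let $h_1, \ldots, h_s$ be distinct branches of $f^{-N}$ mapping $D$ into a compact subset of $D$. Then
\[
N P_{hyp}(t) \geq \ln \sum_{i=1}^s \inf_D |h_i^*|^t.
\]
\end{lem}

\begin{proof}
The sets $h_i(D)$ are pairwise disjoint. Let $\Lambda$ be the limit set of the system $\{h_i\}$. Then $Y = \bigcup_{j<N} f^j(\Lambda)$ is a totally disconnected transitive conformal repeller. It avoids $E$, as $f^{-1}(E) \subset E$.

Split $Y$ into finitely many clopen pieces of small diameter. The itineraries of points of $Y$ form a transitive subshift. Let $\Sigma_k$ be the transitive subshift of finite type with the same words of length $k$. Each sequence in $\Sigma_k$ gives a pseudo-orbit in $Y$, with jumps tending to $0$ as $k \to \infty$. For large $k$, the contracting inverse branches along $Y$ produce a unique orbit shadowing it. These orbits form a conformal repeller $X \supset Y$, close to $Y$ and so disjoint from $E$, on which $f$ is conjugate to the shift on $\Sigma_k$. Thus $X$ is transitive. It is also isolated, because an orbit staying close enough to $X$ has its itinerary in $\Sigma_k$, and an orbit near $Y$ is determined by its itinerary.

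For $v \in \Lambda$ we have $S_{jN}^X(t,v) \geq (\sum_i \inf_D |h_i^*|^t)^j$, and the lemma follows from (R2).
\end{proof}

\section{Truncated pressure and subconformal measures}\label{sec:measure}

The lower bound for the pressure is simple.

\begin{prop}\label{prop:lower}
Let $X$ be a transitive isolated conformal repeller, $V$ a neighbourhood of $X$ and $z \in \Omega$. Then $\liminf_n \frac1n \ln S_n^V(t,z) \geq P(f|_X,t)$. In particular, $\lP_{loc}(t,z) \geq P_{hyp}(t)$.
\end{prop}

\begin{proof}
Take $x \in X$ and a disc $D$ centred at $x$, so small that all its pullbacks along $X$ lie in $V$. By Lemma~\ref{lem:cover}, there are $k$ and $y \in D$ with $f^k(y) = z$. By (R1), $S_{n+k}^V(t,z) \geq c\,S_n^V(t,y) \geq c' S_n^X(t,x)$, with $c, c' > 0$ independent of $n$. If $X \cap E = \emptyset$, we can take $V$ to be a test set.
\end{proof}

Now we prove the opposite bound for backward orbits which stay in a bounded region.

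\begin{prop}\label{prop:trunc}
There is a point $z_0 \in J \setminus E$, not lying on the forward orbit of a critical point, such that for all $t, R > 0$ and every compact $K \subset \Omega$,
\[
\limsup_{n\to\infty} \frac1n \ln \LL_R^n \one_K(z_0) \leq P_{hyp}(t).
\]
\end{prop}

\begin{proof}
For a critical point $c$, the set of points belonging to infinitely many discs $\D(f^n(c), e^{-\sqrt n})$ has Hausdorff dimension zero. There are countably many critical points. So by (R3) we can choose $z_0 \in X_0$ outside all these sets and all critical orbits.

We may assume $P_{hyp}(t) < \infty$. Let $r = r_{X_0}$, chosen so small that the $r$-neighbourhood of $X_0$ avoids $E$. Cover $X_0$ by discs $U_1, \ldots, U_p$ of radius $r/4$ centred in $X_0$. By Lemma~\ref{lem:cover}, there are $k$, $C$ and $R' \geq R$ such that $\LL_R^n \one_K \leq C\LL_{R'}^{n+k}\one_{U_i}$ for all $i$ and $n$. Hence, it suffices to show that for every $R > |z_0|$,
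\begin{equation}\label{eq:min}
\limsup_{n\to\infty} \frac1n \ln \min_i \LL_R^n \one_{U_i}(z_0) \leq P_{hyp}(t).
\end{equation}
Fix such an $R$ and $\eta \in (0,1/2)$.

\subsubsection*{Step $1$: existence of branches}
There is $\varepsilon > 0$ such that whenever $|w|, |f(w)| \leq R$, the component of $f^{-1}(\D(f(w),\varepsilon))$ containing $w$ lies in $\D(w,1)$. This follows by compactness, since each $w$ is surrounded by a circle of radius less than $1/2$ on which $f \neq f(w)$. Let $\rho$ be given by Lemma~\ref{lem:small} for $R, \varepsilon, \eta$, and put $r_j = \rho_0(1-\eta)^j$. The disc $\clD(R+1)$ contains finitely many critical points $c$. By the choice of $z_0$, we can take $\rho_0 \in (0,\rho)$ so small that
\begin{equation}\label{eq:safe}
f^j(c) \notin \D(z_0, r_j) \qquad \text{for all these $c$ and all } j \geq 0.
\end{equation}

Let $w_0 = z_0, w_1, \ldots, w_n$ be points of $\D(R)$ with $f(w_{j+1}) = w_j$. We claim that for each $j \leq n$ there is a branch $g_j$ of $f^{-j}$ on $\D(z_0,r_j)$ with $g_j(z_0) = w_j$. Suppose $g_j$ exists and $j < n$. By Lemma~\ref{lem:small}, the simply connected domain $W = g_j(\D(z_0,r_{j+1}))$ lies in $\D(w_j,\varepsilon)$. So the component $W'$ of $f^{-1}(W)$ containing $w_{j+1}$ lies in $\D(R+1)$, and $f: W' \to W$ is proper. By \eqref{eq:safe}, $W'$ contains no critical point. Hence, $f: W' \to W$ is conformal, which defines $g_{j+1}$.

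\subsubsection*{Step $2$: closing the orbits}
Given $n$, let $l$ be the least non-negative integer with $C_{X_0}\theta_2^l\, r \leq r_n/2$. Then $l \leq C_1\eta n + O(1)$ as $n \to \infty$, where $C_1$ depends only on $X_0$. Let $D = \D(f^l(z_0), r)$ and let $\gamma$ be the branch of $f^{-l}$ on $D$ sending $f^l(z_0)$ to $z_0$. By (R1), $\gamma(D) \subset \D(z_0, r_n/2)$. Choose $i$ with $f^l(z_0) \in U_i$, so that $U_i \subset \D(f^l(z_0), r/2)$.

Consider the finitely many backward orbits as in Step~1 with $w_n \in U_i$, and the corresponding maps $h = g_n \circ \gamma$. Since $r_n \to 0$, Lemma~\ref{lem:small} shows that for large $n$ all of them satisfy
\[
h(D) \subset \D(w_n, r/4) \subset \D(f^l(z_0), 3r/4).
\]
By (R1) and the Koebe Distortion Theorem, $\inf_D |h^*| \geq c\,\theta_1^l\, |g_n^*(z_0)|$, with $c > 0$ independent of $n$ and of the orbit. Lemma~\ref{lem:ifs} now gives
\[
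\ln \LL_R^n \one_{U_i}(z_0) \leq (n+l)P_{hyp}(t) + tl\,|\ln\theta_1| + O(1).
\]
So the left side of \eqref{eq:min} is at most $P_{hyp}(t) + C_1\eta\,(|P_{hyp}(t)| + t|\ln\theta_1|)$. Letting $\eta \to 0$ ends the proof.
\end{proof}

The following theorem is the main step of the paper.

\begin{thm}\label{thm:measure}
Suppose $P_{hyp}(t) < \infty$ and let $\lambda = e^{P_{hyp}(t)}$. There is a Borel measure $m$ on $\Omega$, finite on compact sets and with support $\hJ \setminus E$, such that
\begin{equation}\label{eq:sub}
\int \LL\varphi\, dm \leq \lambda \int \varphi\, dm \qquad \text{for every Borel } \varphi: \Omega \to [0,+\infty].
\end{equation}
\end{thm}

\begin{proof}
Take $z_0$ from Proposition~\ref{prop:trunc} and a test set $U \ni z_0$. For $j \geq 1$ let $\lambda_j = \lambda + 1/j$, and define a measure $\mu_j$ on $\Omega$ by
\[
\int \varphi\, d\mu_j = \frac{1}{A_j} \sum_{n=0}^\infty \lambda_j^{-n} \LL_j^n\varphi(z_0), \qquad A_j = \sum_{n=0}^\infty \lambda_j^{-n}\LL_j^n \one_U(z_0),
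\]
where $\LL_j$ is the operator truncated at radius $j$. Each $\LL_j^n \one_U(z_0)$ is a finite sum of finite terms, so $1 \leq A_j < \infty$ by Proposition~\ref{prop:trunc}. The measure $\mu_j$ is carried by $J$, satisfies $\mu_j(U) = 1$, and
\begin{equation}\label{eq:subj}
\int \LL_j\varphi\, d\mu_j \leq \lambda_j \int \varphi\, d\mu_j.
\end{equation}

Let $K \subset \Omega$ be compact. By Lemma~\ref{lem:cover}, there are $k$ and $c > 0$ with $c\,\one_K \leq \LL_j^k \one_U$ for all large $j$. Then \eqref{eq:subj} gives $\mu_j(K) \leq (\lambda+1)^k/c$. Hence, a subsequence of $\mu_j$ converges vaguely on the locally compact space $\Omega$ to a measure $m$. It is finite on compact sets, is carried by $\hJ \setminus E$, and satisfies $m(\overline U) \geq 1$.

Let $\varphi \geq 0$ be continuous with compact support in $\Omega$. For fixed $R$, the function $\LL_R\varphi: \Omega \to [0,+\infty]$ is lower semicontinuous, also at critical values. Indeed, as $f$ is open, any finitely many preimages of a point $z$ in $\D(R)$ have nearby counterparts for all points close to $z$. Moreover, $\varphi|f^*|^{-t}$ is continuous with values in $(0,+\infty]$ wherever $\varphi > 0$. Therefore, along the subsequence,
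\[
\int \LL_R\varphi\, dm \leq \liminf_j \int \LL_R\varphi\, d\mu_j \leq \liminf_j \int \LL_j\varphi\, d\mu_j \leq \lambda\int\varphi\, dm.
\]
Letting $R \to \infty$ proves \eqref{eq:sub} for such $\varphi$. It follows that the Borel measure $A \mapsto \int \LL\one_A\, dm$ is finite on compact sets and at most $\lambda m$. This is \eqref{eq:sub} in general.

Finally, let $V \subset \Omega \cap \C$ be open and meet $J$. By Lemma~\ref{lem:cover} and \eqref{eq:sub}, we have $c\, m(\overline U) \leq \lambda^k m(V)$ for some $k$ and $c > 0$. Hence, $m(V) > 0$.
\end{proof}

Since $\hJ$ is compact and $\hJ \setminus E$ is dense in it, we also have
\begin{equation}\label{eq:balls}
\inf_{y \in \hJ} m(\DD(y,r) \setminus E) > 0 \qquad \text{for every } r > 0.
\end{equation}

\section{Bowen's formula}\label{sec:bowen}

\begin{proof}[Proof of Theorem~\rm A]
The lower bound is Proposition~\ref{prop:lower}. If $P_{hyp}(t) = +\infty$, it shows that $P_{loc}(t,z) = +\infty$ for all $z \notin E$. Otherwise, take $m$ and $\lambda$ from Theorem~\ref{thm:measure} and a test set $U$. By \eqref{eq:sub},
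\[
\int \sum_{n=1}^\infty \frac{S_n^U(t,z)}{n^2\lambda^n}\, dm(z) \leq m(U) \sum_{n=1}^\infty \frac{1}{n^2} < \infty.
\]
Hence, $\uP_{loc}(t,z) \leq \ln\lambda = P_{hyp}(t)$ for $m$-almost every $z$. As $m$ has support $\hJ \setminus E$, the points of $J$ with this property are dense in $J$. This proves $P(t) = P_{hyp}(t)$.

By (R2), $P$ is a supremum of finite, decreasing, convex functions, which are non-positive at $t = 2$. Also by (R2), the number $\delta = \delta(f)$ is the supremum of the dimensions of transitive isolated conformal repellers, and $P(\delta) \leq 0$. By (R1) and (R3),
\[
0 < \delta \leq \dim_{hyp} J(f) \leq \dim_H J_r(f).
\]
It remains to bound the Hausdorff measure of $J_r(f)$. We use the usual conformal measure argument, which also gives another proof of Rempe's theorem \cite{R} in this setting.

Let $m$ be the measure for $t = \delta$, so that \eqref{eq:sub} holds with $\lambda \leq 1$. Take $z \in J_r(f) \setminus E$, a small $r > 0$ and branches $g_j$ of $f^{-n_j}$ on $\DD(y_j,r)$, where $n_j \to \infty$, $y_j = f^{n_j}(z)$ and $g_j(y_j) = z$. Put $s_j = |g_j^*(y_j)|$. We apply Koebe's theorems to $g_j$ precomposed with a rotation of the sphere. They give $c, C > 0$ independent of $j$ such that
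\[
g_j(\DD(y_j,r)) \supset \D(z,cs_j), \qquad g_j(\DD(y_j,r/2)) \subset \D(z,Cs_j).
\]
The first inclusion and Lemma~\ref{lem:cover} force $s_j \to 0$. Then the Koebe Distortion Theorem gives $|g_j^*| \geq c's_j$ on $\DD(y_j,r/2)$. By \eqref{eq:sub} and \eqref{eq:balls}, for large $j$,
\[
m(\D(z,Cs_j)) \geq \int \LL^{n_j}\one_{\D(z,Cs_j)}\, dm \geq (c's_j)^\delta\, m(\DD(y_j,r/2) \setminus E) \geq c'' s_j^\delta.
\]
Thus $\limsup_{s\to0} s^{-\delta} m(\D(z,s)) > 0$ for every $z \in J_r(f) \setminus E$. By the standard density theorem \cite[Theorem~6.9]{Ma}, the points of a compact subset of $\C \setminus E$ at which this upper limit exceeds $1/i$ form a set of finite $\delta$-dimensional Hausdorff measure, for each $i \geq 1$. So this measure is $\sigma$-finite on $J_r(f)$, and $\dim_H J_r(f) \leq \delta$.

Finally, let $z \in J$ be any point of the dense set where $P_{loc}(\delta,z) = P(\delta) \leq 0$. For $t \geq \delta$ we have $S_n^U(t,z) \leq S_n^U(\delta,z)^{t/\delta}$, so $\uP_{loc}(t,z) \leq 0$. For $t < \delta$ we have $\lP_{loc}(t,z) \geq P(t) > 0$.
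\end{proof}

\section{Choice of the starting point}\label{sec:start}

In this section we fix $t > 0$ and a test set $U$. By Proposition~\ref{prop:lower}, in proving Theorem~B we may assume $P(t) < \infty$, and we only need to show $\uP_{loc}(t,z) \leq P(t)$. Let $m$ and $\lambda$ be as in Theorem~\ref{thm:measure}. Put
\[
d_n(z) = \min(1, \dist(z, \PP_n(f))).
\]

\begin{lem}\label{lem:step}
For every $R > 0$ there are $\kappa \in (0,1/2)$, $k \geq 1$ and $C > 1$ such that, if $n \geq 1$, $|z| < R$, $d_n(z) > 0$ and $|z' - z| \leq \kappa\, d_n(z)$, then $S_n^U(t,z) \leq C S_{n+k}^U(t,z')$.
\end{lem}

\begin{proof}
Choose $R_1$ such that $U \subset \D(R_1)$ and $f$ is not injective on $\D(R_1)$. Let $K \subset \C \setminus E$ be a compact neighbourhood of $\overline U$. Each $w \in f^{-n}(z) \cap U$ equals $g(z)$ for a branch $g$ of $f^{-n}$ on $\D(z,d_n(z))$. Since $f$ is injective on the image of $g$, this image does not contain $\D(R_1)$. Hence, $d_n(z)|g'(z)| \leq 8R_1$ by the One-Quarter Theorem. If $\kappa$ is small enough, Koebe's estimates show that $g(z') \in K$ and that $|g^*(z)|/|g^*(z')|$ is bounded by a constant. So $S_n^U(t,z) \leq C' S_n^K(t,z')$, and we conclude by Corollary~\ref{cor:indep}.
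\end{proof}

Following \cite{BKZ1}, we call $z$ a GPS point if $\ln d_n(z) = o(n)$. The next proposition contains Theorem~B(a).

\begin{prop}\label{prop:gps}
If $z \in J \setminus \overline{\PP(f)}$, or if $z$ is a GPS point in a conformal repeller, then $P_{loc}(t,z) = P(t)$.
\end{prop}

\begin{proof}
Let $B_n = \D(z, \kappa\, d_n(z)) \subset \Omega$. Integrating the inequality of Lemma~\ref{lem:step} over $z' \in B_n$ and using \eqref{eq:sub}, we get
\[
S_n^U(t,z)\, m(B_n) \leq C\lambda^{n+k} m(U).
\]
So it is enough to show $m(B_n) \geq e^{-o(n)}$. In the first case, all $B_n$ contain a fixed disc centred in $J$, which has positive measure. In the second case, let $X$ be the repeller. By (R1), there is $l = o(n)$ such that a branch of $f^{-l}$ along $X$ maps $\D(f^l(z), r_X)$ into $B_n$. Then \eqref{eq:sub} and \eqref{eq:balls} give $\lambda^l m(B_n) \geq \int \LL^l\one_{B_n}\, dm \geq c\,\theta_1^{lt}$.
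\end{proof}

The following lemma is a variant of \cite[Lemma~3.1]{P2} in which the path stays in a given disc.

\begin{lem}\label{lem:path}
Let $R \geq 1$, $N \geq 1$ and $0 < r < 1$. Let $W \subset \C$ have at most $N$ points, and put $d(x) = \min(1,\dist(x,W))$. Any $z_1, z_2 \in \D(R)$ with $d(z_1), d(z_2) \geq r$ can be joined by a path $\Gamma \subset \D(R)$ such that
\[
\int_\Gamma \frac{|dx|}{d(x)} \leq C_R\sqrt N \ln\frac2r,
\]
where $C_R$ depends only on $R$.
\end{lem}

\begin{proof}
We average over the broken lines $[z_1,y] \cup [y,z_2]$ with $y \in \D(R)$. In polar coordinates centred at $z_i$,
\[
\int_{\D(R)} \int_{[z_i,y]} \frac{|dx|}{d(x)}\, d\!\Area(y) \leq 2R^2 \int_{\D(z_i,2R)} \frac{d\!\Area(x)}{d(x)\,|x - z_i|}.
\]
On $\D(z_i,r/2)$ we have $d \geq r/2$, so this disc contributes at most $2\pi$ to the last integral. For any $s > 0$, separating the points within distance $s/\sqrt N$ of $W$ from the others gives
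\[
\int_{\D(z_i,s)} \frac{d\!\Area(x)}{d(x)} \leq \pi s^2 + 3\pi s\sqrt N.
\]
So each annulus $s/2 \leq |x - z_i| \leq s$ with $s \leq 2R$ contributes $O(\sqrt N)$. The rest of $\D(z_i,2R)$ is covered by $O(\ln(2/r))$ such annuli.
\end{proof}

\begin{proof}[Proof of Theorem~\rm B(b)]
Let $G$ be the set of $z \in \C$ such that, for every $\beta > 0$, we have $d_n(z) \geq \exp(-n^\beta)$ for all large $n$. It does not depend on $t$, and it avoids $\PP(f)$. Since $\sum_n n^2\exp(-sn^\beta) < \infty$ for all $s, \beta > 0$, the assumption implies $\dim_H(\C \setminus G) = 0$. So there is $z' \in G \cap X_0$, and $P_{loc}(t,z') = P(t)$ by Proposition~\ref{prop:gps}.

Take $z \in G$ and $R > \max(1,|z|,|z'|)$. Let $\alpha \in (0,2)$ correspond to the radius $R+1$, and let $0 < \beta < 1 - \alpha/2$. For large $n$, apply Lemma~\ref{lem:path} with $W = \PP_{2n}(f) \cap \D(R+1)$ and $r = \exp(-(2n)^\beta)$. We obtain a path $\Gamma \subset \D(R)$ from $z$ to $z'$ with $\int_\Gamma |dx|/d_{2n}(x) = o(n)$.

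Put $x_0 = z$. Let $x_{i+1}$ be the first point of $\Gamma$ after $x_i$ at distance $\kappa\, d_{2n}(x_i)$ from $x_i$, or $z'$ if there is no such point. As $d_{2n}$ is $1$-Lipschitz, every step except the last contributes at least $\kappa/2$ to the integral. So we reach $z'$ in $s = o(n)$ steps. For large $n$ we have $n + ks \leq 2n$, and $s$ applications of Lemma~\ref{lem:step} give
\[
S_n^U(t,z) \leq C^s S_{n+ks}^U(t,z').
\]
Hence, $\uP_{loc}(t,z) \leq P(t)$.
\end{proof}

\section{The spherical pressure}\label{sec:sph}

\begin{proof}[Proof of Theorem~\rm C]
Let $\Gamma = \hJ$, or $\Gamma = \clC$ if all exceptional values are harmless. Take $z \in \Gamma \cap \C$ outside $\bigcup_{n\geq0} f^n(E)$. All iterated preimages of $z$ lie in $\Gamma \setminus E$. Since $S_n \geq S_n^U$, to prove the displayed equality it suffices to show that $S_n(t,z) = O(\lambda^n)$ whenever $\ln\lambda > \uP_{loc}(t,z)$. Consider the function
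\[
H = \sum_{j=0}^\infty \lambda^{-j}\LL^j\one_U.
\]
We have $\LL H \leq \lambda H$ and $\LL^n H(z) = \lambda^n\sum_{j\geq n}\lambda^{-j}S_j^U(t,z) = O(\lambda^n)$. Therefore,
\begin{equation}\label{eq:H}
S_n^A(t,z) = O(\lambda^n) \qquad \text{for every } A \subset \Omega \text{ with } \inf\nolimits_A H > 0.
\end{equation}
By Lemma~\ref{lem:cover}, $H$ is bounded away from $0$ on compact subsets of $\Omega$.

The same holds in a punctured neighbourhood of $\infty$. This is clear if $\infty \notin E$. Otherwise, $\infty$ is accessible. Choose $R_1$ larger than the moduli of the finite exceptional values. Then choose $R_2 > R_1$ such that $R_1 \leq |w(x)| \leq |x|/2$ and $|f^*(w(x))|^{-t} \geq \lambda$ for $|x| > R_2$. For such $x$,
\[
H(x) \geq \lambda^{-1}\LL H(x) \geq H(w(x)).
\]
Repeating this step leads to the compact annulus $R_1 \leq |x| \leq R_2$, which gives the claim. If $a \in E$ is finite and accessible, then $H(x) \geq H(w(x))$ for $x$ near $a$, and $w(x)$ is near $\infty$. So $H$ is bounded away from $0$ near $a$ as well.

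Let $E'$ be the set of non-accessible points of $E \cap \Gamma$. We have shown that \eqref{eq:H} applies to every subset of $\Gamma \setminus E$ whose closure avoids $E'$. A point $a \in E'$ is finite and not critical, so for a small neighbourhood $V$ of $a$,
\[
S_n^V(t,z) \leq C S_{n-1}^{f(V)}(t,z).
\]
The set $E'$ has at most two points and none of them is periodic, so $f(a) \notin E'$, or $f(a) \in E'$ and $f^2(a) \notin E'$. One or two applications of the last inequality thus give $S_n^V(t,z) = O(\lambda^n)$. Hence, $S_n(t,z) = O(\lambda^n)$.

At every $z \notin E$, the lower spherical pressure is at least $\lP_{loc}(t,z)$. So $P(t,z)$ exists and equals $P(t)$ at every $z \in \Gamma \cap \C$ outside the orbit of $E$ with $P_{loc}(t,z) = P(t)$. This applies to the points in Theorem~B, as they avoid $\PP(f)$.

To transfer Theorem~A, take $z \in J \setminus E$ with $P_{loc}(t,z) = P(t)$. If $y \in f^{-j}(z) \setminus E$, then $S_n^U(t,y) \leq C S_{n+j}^U(t,z)$, so $P_{loc}(t,y) = P(t)$ by Proposition~\ref{prop:lower}. Such points $y$ are dense in $J$. Only finitely many of them lie on the forward orbit of $E$, because an orbit which visits $z$ infinitely often is finite. The others are still dense in the perfect set $J$. The assertion on a fixed starting point in Bowen's formula follows as in Section~\ref{sec:bowen}.
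\end{proof}

\begin{rem}\label{rem:cycles}
In \cite{BKZ1}, cycles contained in $E$ are allowed in the definition of $P_{hyp}$. They have dimension zero, so they never affect $\delta(f)$. Under the assumptions of Theorem~C they do not affect $P_{hyp}$ either: by Proposition~\ref{prop:lower}, their pressure is at most $P(t,z)$, which equals $P(t)$ for suitable $z$.
\end{rem}

The next lemma is a simple form of the tract estimates from \cite[Section~3]{BKZ1}.

\begin{lem}\label{lem:log}
If $f$ has a logarithmic singularity over $a \in E$, then $a$ is accessible.
\end{lem}

\begin{proof}
There is a conformal map $\psi$ from the right half-plane onto a tract over $a$, with $f \circ \psi = M \circ \exp$ for a M\"obius map $M$ sending $\infty$ to $a$. For $z$ near $a$, choose $\zeta$ with $M(e^\zeta) = z$ and $|\operatorname{Im}\zeta| \leq \pi$, and let $w(z) = \psi(\zeta)$. As $z \to a$, we have $x = \operatorname{Re}\zeta \to +\infty$ and $w(z) \to \infty$. Koebe's estimates in the half-plane give $|\psi(\zeta)| \leq Cx^2$ and $|\psi'(\zeta)| \geq cx^{-3}$. Hence, $|f^*(w(z))| \leq C'x^7e^{-x} \to 0$. If $a = \infty$, then $|z|$ is comparable to $e^x$, so $|w(z)| \leq |z|/2$.
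\end{proof}

By Iversen's Theorem, there is a singularity over each $a \in E$. It is logarithmic if some punctured neighbourhood of $a$ contains no singular value. So all exceptional values are accessible if $f \in \SSS$, and an exceptional $\infty$ is accessible if $f \in \B$. If $f$ has at least two poles, then $\infty \notin E$. This justifies the claims after Theorem~C, apart from the last one.

\begin{ex}\label{ex:periodic}
Let $f(z) = \ell z + q(e^z)$, where $\ell \in \Z \setminus \{0\}$ and $q$ is a non-constant Laurent polynomial. Up to affine conjugacy, this includes $z + 1 + e^{-z}$ and $z + \lambda\sin z$. We have $f(z + 2\pi i) = f(z) + 2\pi i\ell$. The set of finite asymptotic values is therefore invariant under a translation. It is finite by the Denjoy--Carleman--Ahlfors Theorem, hence empty, and $E = \{\infty\}$. The critical points form finitely many cosets of $2\pi i\Z$. So $\PP_n(f)$ lies in $O(n)$ such cosets, and the assumption of Theorem~B(b) holds with $\alpha = 1$.

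After conjugating by $z \mapsto -z$ if necessary, $q(u)$ has a leading term $bu^d$ with $d \geq 1$. For large $z$, choose $w_0$ with $be^{dw_0} = z$ and $|\operatorname{Im} w_0| \leq \pi$. By Rouch\'e's Theorem, $z$ has a preimage $w = w_0 + o(1)$, and $|f^*(w)| = O(\ln^2|z|/|z|)$. Thus $\infty$ is accessible. By Theorem~C, $P(t,z) = P_{hyp}(t)$ for all $t > 0$ and all $z$ outside a set of Hausdorff dimension zero.
\end{ex}

\section{Examples}\label{sec:examples}

In this section we fix $\tau \in (1,2)$ and prove Theorem~D. The entire map will be a limit of polynomials.

For a polynomial $g$ of degree at least $2$, let $K(g)$ be its filled Julia set and $PC(g)$ the union of the forward orbits of its critical points (the critical points included). Put
\[
Z_n(g,z) = \sum_{w \in g^{-n}(z)} |(g^n)'(w)|^{-\tau}.
\]
We call $g$ \emph{admissible} if all its critical points escape to $\infty$ and $\sum_n Z_n(g,z) < \infty$ for some $z \notin PC(g)$. Then $PC(g)$ is a closed discrete set disjoint from $K(g)$. By the Koebe Distortion Theorem, the series converges locally uniformly on the connected set $\C \setminus PC(g)$. For a compact set $T$ avoiding $PC(g)$,
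\begin{equation}\label{eq:area}
\Area g^{-n}(T) \leq \Area T \cdot \sup\nolimits_T Z_n(g,\cdot)^{2/\tau}.
\end{equation}
In particular, $\Area K(g) = 0$. The polynomial $z^2 + c$ is admissible for large $|c|$.

Suppose that $g$ is admissible, its critical points lie in $\D(R)$, and $PC(g) \cap \partial\D(R) = \emptyset$. Let $B_1, \ldots, B_s$ be pairwise disjoint closed discs avoiding $\clD(R) \cup PC(g)$, and let $\Delta = \clD(R) \cup \bigcup_j B_j$. Let $\Phi$ be equal to $g$ near $\clD(R)$ and to a non-constant affine map near each $B_j$. A point $z$ is \emph{free} if, for some $n \geq 0$, we have $\Phi^i(z) \in \intr\Delta$ for $0 \leq i < n$ and $\Phi^n(z) \notin \Delta$. The free points form an open set containing $PC(g)$.

\begin{lem}\label{lem:wall}
Assume that all points of $\Phi(\partial\Delta)$ are free, and that for each $j$ either $B_j \cap \Phi(\Delta) = \emptyset$ $($a disc of the first kind$)$ or all points of $\Phi(B_j)$ are free $($a disc of the second kind$)$. Then $\Phi$ is a uniform limit on $\Delta$ of admissible polynomials.
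\end{lem}

\begin{proof}
Choose a compact set $F$ of free points whose interior contains $\Phi(\partial\Delta)$, $PC(g) \cap \Delta$ and the images of the discs of the second kind. Write $\Delta_\sigma$ for the closed $\sigma$-neighbourhood of $\Delta$. By compactness, we can fix $\sigma > 0$ so small that:
\begin{itemize}
\item $\Delta_{3\sigma}$ consists of $s+1$ disjoint discs, $\Phi$ is defined near it, and $PC(g) \cap \Delta_{3\sigma} \subset \Delta$;
\item $\Phi(\Delta_{2\sigma} \setminus \intr\Delta) \subset \intr F$, and $\Phi(\Delta_{2\sigma})$ avoids the discs of the first kind;
\item the $\Phi$-orbit of each point of $F$ stays in $\intr\Delta$ until it lands outside $\Delta_{3\sigma}$, which happens in bounded time.
\end{itemize}
The compact set $Y = \Delta_{2\sigma} \setminus \intr F$ avoids $PC(g)$. Choose $k$ and $M$ such that on $Y$ we have $Z_k(g,\cdot) \leq 1/4$ and $Z_i(g,\cdot) \leq M$ for $0 \leq i < k$. For all small $\varepsilon > 0$ the following hold.
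\begin{itemize}
\item[(i)] The set $F$ contains the $2\varepsilon$-neighbourhoods of $\Phi(\Delta_{2\sigma} \setminus \intr\Delta)$ and of the images of the discs of the second kind. The $\varepsilon$-neighbourhood of $\Phi(\Delta_{2\sigma})$ avoids the discs of the first kind. Moreover, $|\Phi'| > 2\varepsilon$ on $Y \cup \bigcup_j B_j$.
\item[(ii)] If $\Psi$ is a polynomial with $|\Psi - \Phi| < \varepsilon$ on $\Delta_\sigma$, then the $\Psi$-orbit of each point of $F$ leaves $\Delta_{2\sigma}$.
\item[(iii)] For such $\Psi$ and $y \in Y$, let $\tilde Z_i(y)$ be the part of $Z_i(\Psi,y)$ coming from backward orbits with all steps in $\clD(R)$. Then $\tilde Z_k(y) \leq 1/2$, and $\tilde Z_i(y) \leq 2M$ for $i < k$.
\end{itemize}
To see (iii), let $\Psi_\nu \to g$ near $\clD(R)$ and $y_\nu \to y \in Y$. The backward orbits in question accumulate only on backward $g$-orbits of $y$. These contain no critical points, so for large $\nu$ each of them is close to at most one backward orbit of $y_\nu$.

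By Runge's Theorem, there is a polynomial $Q$ with $|Q - \Phi| < \varepsilon/2$ and $|Q' - \Phi'| < \varepsilon/2$ on $\Delta_{2\sigma}$. By Hilbert's Lemniscate Theorem (see \cite[Theorem~5.1]{LY}), there is a polynomial $p$ with $|p| \leq 1$ on $\Delta_\sigma$ and $|p| > 1$ outside $\intr\Delta_{2\sigma}$. After multiplying $p$ by a suitable constant, we can find $\eta > 0$ such that the sets
\[
I = \{|p| < 1-\eta\}, \qquad W = \{1-\eta \leq |p| \leq 1+\eta\}, \qquad O = \{|p| > 1+\eta\}
\]
satisfy $\Delta_\sigma \subset I$, $I \cup W \subset \Delta_{2\sigma}$, and $p' \neq 0$ on $W$. We show that $\Psi = Q + p^N$ is admissible for large $N$.

For large $N$, both $|\Psi - \Phi|$ and $|\Psi' - \Phi'|$ are less than $\varepsilon$ on $I$. On $O$ we have $|p(z)| \geq c(1+|z|)$, so for large $N$ we get $|\Psi(z)| \geq 2|z|$ and $\Psi(z) \notin \Delta_{2\sigma}$ there. Hence, all points of $O$ escape, and by (ii) so do all points of $F$. In particular, $K(\Psi) \subset Y$. By (i), $K(\Psi) \cap I$ lies in the union of $\clD(R)$ and the discs of the first kind.

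By (i), the critical points of $\Psi$ in $I$ belong to $F$. At a critical point in $W$ we have $N|p|^{N-1}|p'| = |Q'|$. So $|p|^N = O(1/N)$, and the critical value lies in $F$ by (i). Thus all critical points escape.

Now let $y \in K(\Psi)$. Its backward orbits stay in $K(\Psi) \subset I \cup W$. If $w \in W$ and $\Psi(w) = y$, then $|p(w)|^N = |y - Q(w)| \geq \varepsilon$, because $y \notin F$. So $|\Psi'(w)| \geq cN$ for large $N$, with $c > 0$ independent of $N$ and $y$. There are at most $N\deg p$ such points. Hence, the total weight $\sum |\Psi'(w)|^{-\tau}$ of the steps from $y$ into $W$ is at most $\beta_N = O(N^{1-\tau})$.

Next consider the backward orbits of $y$ with all steps in $I$, including the empty one. By (i), points of a disc of the first kind have no preimages in $I$. So such an orbit consists of steps in $\clD(R)$, followed by at most one step into such a disc. On each $B_j$ the map $\Psi$ is injective and $|\Psi'| \geq |\Phi'|/2$. Together with (iii), this bounds the total weight of these orbits by
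\[
A = 4Mk\Big(1 + \sum_j \big(2/|\Phi'|_{B_j}\big)^\tau\Big),
\]
which does not depend on $N$ or $y$. Splitting an arbitrary backward orbit at its visits to $W$, we get $\sum_n Z_n(\Psi,y) \leq A\sum_{i\geq0}(\beta_N A)^i$. This is finite for large $N$, since $\tau > 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm D(a)]
Let $(O_k)_{k\geq1}$ be a sequence of open discs in which each element of a countable base of the topology of $\C$ occurs infinitely often. Start with an admissible $g_0$, $\Delta^0 = \emptyset$ and $\varepsilon_0 = 1$. We construct admissible polynomials $g_k$, compact sets $\Delta^k$ and numbers $\varepsilon_k$.

\subsubsection*{The inductive step}
Let $g = g_{k-1}$. Choose $R = R_k > k$ such that $\D(R)$ contains $\Delta^{k-1}$, $\overline{O_k}$ and the critical points of $g$, the circle $\partial\D(R)$ avoids $PC(g)$, and $|g(z)| \geq 4|z|$ for $|z| \geq R$. The closed set
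\[
\Gamma = \partial\D(R) \cup \partial\D(2R) \cup g(\partial\D(R)) \cup PC(g)
\]
has zero area. So there is $x \in O_k \setminus K(g)$ whose orbit avoids $\Gamma$. Let $n = n_k \geq 1$ be the first time with $|g^n(x)| > R$.

Take a small closed disc $T$ centred at $g^n(x)$, disjoint from $\Gamma \cup \clD(R)$. We can assume that the branch $\gamma$ of $g^{-n}$ sending $g^n(x)$ to $x$ is defined near $T$, with $\gamma(T) \subset O_k$ and $g^i(\gamma(T)) \subset \D(R)$ for $i < n$. The set
\[
\Lambda = K(g) \cup \bigcup_{i\geq0} g^{-i}(\partial\D(R) \cup T)
\]
is compact. By \eqref{eq:area}, its area is less than $2^{-k}$ if $T$ is small enough. Choose open discs $V_1, \ldots, V_q$ whose closed concentric doubles lie in $\D(R) \setminus \Lambda$, and whose union $V^k$ covers $\D(k)$ up to a set of area $2^{1-k}$. Finally, take a closed unit disc $T'$ disjoint from $PC(g)$ and from $g(\clD(R))$. Note that $g(\clD(R)) \supset \clD(2R) \cup T$.

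For small $\rho > 0$, let $M = \lfloor c\rho^{-2}\rfloor$, where $c > 0$ is small and independent of $\rho$. We place pairwise disjoint closed discs of radius $\rho$ as follows. We put $M$ of them in $T'$, and let $\Phi$ map each affinely onto $\clD(2R)$. For each $i \leq q$ we put $M$ of them in $T$, and let $\Phi$ map each affinely onto the closed double of $V_i$. Let $\Delta^k$ be the union of these discs and $\clD(R)$, with $\Phi = g$ near $\clD(R)$.

The curves $g(\partial\D(R))$ and $\partial\D(2R)$ avoid $\Delta^k$, and all points of $\D(R) \setminus \Lambda$ are free. So Lemma~\ref{lem:wall} applies, with the discs in $T'$ of the first kind and those in $T$ of the second kind.

By Rouch\'e's Theorem and Cauchy's estimates, there is $C > 1$, independent of $\rho$, such that every entire map $\Psi$ sufficiently close to $\Phi$ on $\Delta^k$ (depending on $\rho$) has these properties:
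\begin{itemize}
\item[(1)] each $z \in \D(k)$ has at least $M$ preimages $w$ with $|\Psi^*(w)| \leq C/\rho$;
\item[(2)] each $z \in V^k$ has at least $M$ preimages $w \in O_k$ under $\Psi^{n+1}$ with $\Psi^n(w) \in T$ and $|(\Psi^{n+1})^*(w)| \leq C/\rho$;
\item[(3)] $|(\Psi^{n+1})^*| \geq 1/(C\rho)$ at some point of $O_k$.
\end{itemize}
Fix $\rho$ so small that $C\rho < 1/k$ and $M(\rho/C)^{2-1/k} \geq e^{k(n+1)}$. Then fix $\varepsilon_k \leq \varepsilon_{k-1}/2$ such that (1)--(3) hold whenever $|\Psi - \Phi| \leq \varepsilon_k$ on $\Delta^k$. By Lemma~\ref{lem:wall}, there is an admissible $g_k$ with $|g_k - \Phi| < \varepsilon_k/2$ on $\Delta^k$.

\subsubsection*{The limit map}
We have $|g_k - g_{k-1}| < \varepsilon_k/2$ on $\clD(R_k) \supset \Delta^{k-1}$. So $g_k$ converges locally uniformly to an entire map $f$, which satisfies (1)--(3) for every $k$. By (3), $f$ is not constant, and by (1) it takes every finite value infinitely often. Thus $f$ is transcendental and $E = \{\infty\}$. By (3) and Marty's criterion, $J(f) = \C$.

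Let $0 < t < 2$. By (1), $S_1(t,z) \geq e^k$ for all large $k$. So $S_1(t,z) = +\infty$ for every $z \in \C$, and hence $S_n(t,z) = +\infty$ for all $n \geq 1$.

Next, fix a disc $O$ of the base and consider only those $k$ with $O_k = O$. By (2), $f^{n_k}(O) \not\subset \clD(R_k)$, so $n_k \to \infty$. Also by (2), $S_{n_k+1}^O(t,z) \geq e^{k(n_k+1)}$ for $z \in V^k$ and $k$ large. Hence, $\uP_{loc}(t,z) = +\infty$ whenever $z$ lies in infinitely many of these sets $V^k$. Such points form a $G_\delta$ set of full measure, which is therefore dense.

It remains to show that $P_{hyp}(\tau) \leq 0$, as Theorem~A then gives $\dim_H J_r(f) \leq \tau$. We use the persistence of hyperbolic sets, as in \cite{Sh}. Suppose $P(f|_X,\tau) > 0$ for a transitive isolated conformal repeller $X$. Cover $X$ by finitely many discs $\D(x_i,r)$ with $x_i \in X$ and $r = r_X$, and let $V = \bigcup_i \D(x_i,2r)$. By (R1) and (R2), there is $N$ such that, for each $i$, the branches $h$ of $f^{-N}$ along $X$ on $\D(x_i,4r)$ satisfy $|h'| < 1/4$ and $\sum_h \inf|h'|^\tau \geq 2$. For large $k$, the map $g_k^N$ has nearby inverse branches $\tilde h: \D(x_i,2r) \to V$ with $\sum_{\tilde h}\inf|\tilde h'|^\tau \geq 3/2$. Then $Z_{jN}(g_k,z) \geq (3/2)^j$ for all $j$ and all $z$ in the open set $V$. This contradicts the admissibility of $g_k$.
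\end{proof}

\begin{proof}[Proof of Theorem~\rm D(b)]
For each $k \geq 1$, pack $\D(10k,1)$ with finitely many disjoint discs of a common small radius. If the radii decrease fast enough, we obtain pairwise disjoint discs $\D(a_j,3\rho_j)$ with $a_j \to \infty$ and
\begin{equation}\label{eq:div}
\sum_j \big(\rho_j/|a_j|^2\big)^t = +\infty \qquad \text{for every } t \in (0,2).
\end{equation}
Choose integers $N_j \geq 20$ with $\sum_j 2^{2-N_j} \leq 1/10$ and $\sum_j N_j^{1-\tau} \leq 1$. Define
\[
f(z) = \sum_j \psi_j(\zeta_j), \qquad \text{where} \quad \psi_j(\zeta) = \frac{\zeta}{1-\zeta^{N_j}}, \quad \zeta_j = \frac{z-a_j}{\rho_j}.
\]
Since $|\psi_j(\zeta)| \leq 2^{2-N_j}$ for $|\zeta| \geq 2$, the map $f$ is transcendental meromorphic, and $|f| \leq 1/10$ outside the discs $\D(a_j,2\rho_j)$. For $|\zeta_j| \leq 2$, the difference $f - \psi_j(\zeta_j)$ and its derivative with respect to $\zeta_j$ have modulus at most $1/10$.

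Suppose $5 \leq |f(w)| < \infty$. Then for some $j$ we have $|\zeta_j| < 2$ and $|\psi_j(\zeta_j)| \geq 4$ at $w$. So $|1 - \zeta_j^{N_j}| \leq 1/2$, and
\[
|\psi_j'(\zeta_j)| = \frac{|1 + (N_j-1)\zeta_j^{N_j}|}{|1-\zeta_j^{N_j}|^2} \geq 2(N_j - 3).
\]
Hence, $|f'(w)| \geq N_j$. The components of $\{|f| > 5\}$ are bounded, so $\Sing(f) \subset \clD(5)$. As $f(\D(6)) \subset \clD(1/10)$, the closure of $\PP(f)$ is a compact subset of the Fatou set. Thus $f$ is a hyperbolic map in $\B$, and $J(f) \subset \{|z| > 5\}$. By the argument principle, each $z \in J(f)$ has $N_j$ preimages in $\D(a_j,2\rho_j)$, so
\[
\sum_{w \in f^{-1}(z)} |f'(w)|^{-\tau} \leq \sum_j N_j^{1-\tau} \leq 1.
\]
Therefore, $P_{hyp}(\tau) \leq 0$, and $\dim_H J_r(f) \leq \tau$ by Theorem~A.

For $|\zeta_j| \leq 3/4$ we have $|f - \zeta_j| < 1/4$ and $|df/d\zeta_j| \leq 2$. By Rouch\'e's Theorem, each $z$ with $|z| < 1/2$ has a preimage $w_j \in \D(a_j,\rho_j)$ with $|f^*(w_j)| \leq 4|a_j|^2/\rho_j$. Since $\infty \notin E$, there is a compact neighbourhood $K \subset \Omega$ of $\infty$. By \eqref{eq:div}, $S_1^K(t,z) = +\infty$ for all $t \in (0,2)$. Corollary~\ref{cor:indep} then gives $S_n(t,z) \geq S_n^U(t,z) = +\infty$ for all large $n$.
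\end{proof}

\begin{thebibliography}{GPRR}

\bibitem[Ba]{Ba} K.~Bara\'nski, \emph{Hausdorff dimension and measures on Julia sets of some meromorphic maps}, Fund. Math. 147 (1995), 239--260.

\bibitem[BKZ1]{BKZ1} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Bowen's formula for meromorphic functions}, Ergodic Theory Dynam. Systems 32 (2012), 1165--1189; arXiv:1007.3855.

\bibitem[BKZ2]{BKZ2} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Conformal measures for meromorphic maps}, Ann. Acad. Sci. Fenn. Math. 43 (2018), 247--266.

\bibitem[Be]{Be} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. 29 (1993), 151--188.

\bibitem[Bo]{Bo} R.~Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math. IH\'ES 50 (1979), 11--25.

\bibitem[BS]{BS} S.~Hruska Boyd and M.~J.~Schulz, \emph{Geometric limits of Mandelbrot and Julia sets under degree growth}, Internat. J. Bifur. Chaos 22 (2012), 1250301.

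\bibitem[BK]{BK} M.~Brame and S.~Kaschner, \emph{Geometric limits of Julia sets for sums of power maps and polynomials}, arXiv:1904.08543.

\bibitem[DU]{DU} M.~Denker and M.~Urba\'nski, \emph{On Sullivan's conformal measures for rational maps of the Riemann sphere}, Nonlinearity 4 (1991), 365--384.

\bibitem[GPRR]{GPRR} K.~Gelfert, F.~Przytycki, M.~Rams and J.~Rivera-Letelier, \emph{Lyapunov spectrum for exceptional rational maps}, arXiv:1012.2593.

\bibitem[LY]{LY} K.~A.~Lindsey and M.~Younsi, \emph{Fekete polynomials and shapes of Julia sets}, arXiv:1607.05055.

\bibitem[Ma]{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[MU1]{MU1} V.~Mayer and M.~Urba\'nski, \emph{Thermodynamical formalism and multifractal analysis for meromorphic functions of finite order}, Mem. Amer. Math. Soc. 203 (2010), no.~954.

\bibitem[MU2]{MU2} V.~Mayer and M.~Urba\'nski, \emph{Thermodynamic formalism and integral means spectrum of asymptotic tracts for transcendental entire functions}, arXiv:1709.05166.

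\bibitem[MU3]{MU3} V.~Mayer and M.~Urba\'nski, \emph{Thermodynamic formalism and geometric applications for transcendental meromorphic and entire functions}, in: Thermodynamic Formalism (CIRM Jean-Morlet Chair, Fall 2019), Springer, 2021; arXiv:2007.15875.

\bibitem[P1]{P1} F.~Przytycki, \emph{Iterations of holomorphic Collet--Eckmann maps: conformal and invariant measures}, Trans. Amer. Math. Soc. 350 (1998), 717--742.

\bibitem[P2]{P2} F.~Przytycki, \emph{Conical limit set and Poincar\'e exponent for iterations of rational functions}, Trans. Amer. Math. Soc. 351 (1999), 2081--2099.

\bibitem[PRS]{PRS} F.~Przytycki, J.~Rivera-Letelier and S.~Smirnov, \emph{Equality of pressures for rational functions}, Ergodic Theory Dynam. Systems 24 (2004), 891--914.

\bibitem[PU]{PU} F.~Przytycki and M.~Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, Cambridge University Press, 2010.

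\bibitem[R]{R} L.~Rempe, \emph{Hyperbolic dimension and radial Julia sets of transcendental functions}, Proc. Amer. Math. Soc. 137 (2009), 1411--1420.

\bibitem[Sh]{Sh} M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. 147 (1998), 225--267.

\bibitem[St]{St} G.~M.~Stallard, \emph{The Hausdorff dimension of Julia sets of meromorphic functions}, J. London Math. Soc. 49 (1994), 281--295.

\bibitem[Su]{Su} D.~Sullivan, \emph{Conformal dynamical systems}, in: Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983, 725--752.

\bibitem[UZ]{UZ} M.~Urba\'nski and A.~Zdunik, \emph{The finer geometry and dynamics of the hyperbolic exponential family}, Michigan Math. J. 51 (2003), 227--250.

\bibitem[VJ]{VJ} D.~Vere-Jones, \emph{Ergodic properties of nonnegative matrices I}, Pacific J. Math. 22 (1967), 361--386.

\end{thebibliography}

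\end{document}
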